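\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Davies--Levitin asymptotics\\ for an indefinite matrix pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, complete proofs of the two main theorems of Davies and Levitin on the non-real eigenvalues of a large indefinite tridiagonal pencil depending on a parameter $c$. Both follow from one identity between tangents. For $c=0$ all the eigenvalues are found by the intermediate value theorem, and we determine exactly where the asymptotic formulae are valid. For $c\ne0$ the bounding curve is obtained by taking absolute values; we show that the bound is uniform and that the curve is optimal.
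\end{abstract}

\section{Introduction}

A linear pencil $H-\lam D$ with self-adjoint coefficients can have non-real eigenvalues when neither $H$ nor $D$ is definite. Davies and Levitin \cite{DL} examined this phenomenon for a tridiagonal Toeplitz matrix $H$ with diagonal entries $c$, and a diagonal matrix $D$ with $m$ entries $1$ followed by $m$ entries $-1$. Their two main results concern the limit $m\to\infty$. If $c=0$, then the eigenvalues, with imaginary parts multiplied by $2m$, approach an explicit curve \cite[Theorem~4.2]{DL}. If $0<c<2$, then they are asymptotically bounded by another explicit curve \cite[Theorem~5.4]{DL}. The pencil later motivated the two-parameter problem of \cite{LO}, and a conjecture from \cite{DL} about its non-real eigenvalues, which we do not need, is studied in \cite{Oz}.

Both theorems are derived in \cite{DL} from a formal ansatz in powers of $m^{-1}$. For $c=0$ the ansatz is to be justified by applying Rouch\'e's theorem or a contraction argument near each expected eigenvalue; that step is described there as very tedious, and is omitted. For $c\ne0$ the ansatz is followed by the computation of two circles of Apollonius and of the condition for them to meet. We know of no other proof of either theorem.

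The two results are proved below as Theorems~\ref{th:zero} and~\ref{th:nonzero}. The main observation is that expanding the characteristic equation about the half-integer $m+\frac12$ puts it in the product form \eqref{eq:tan}. For $c\ne0$, the inequality $|\tan(a+\ir b)|\ge\tanh|b|$ then replaces the geometry of circles, and yields a bound valid for every $m$. For $c=0$, the modulus of the equation can be solved exactly, and its argument leaves one real equation in one real unknown. No ansatz and no complex localisation of zeros is needed in either case.

The range of uniformity of the error terms is not specified in \cite{DL}. For $c\ne0$ we obtain uniformity on the whole range. For $c=0$ we give error bounds covering every eigenvalue. The errors are $o(m^{-1})$, as stated in \cite{DL}, precisely when $m|\Re\lam|/\log m\to\infty$; closer to the imaginary axis that statement is false, see Remark~\ref{rem:range}. Finally, Proposition~\ref{prop:opt} confirms the optimality of the bounding curve, which was observed numerically in \cite{DL}.

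We use no result of \cite{DL} without proof, but several ingredients originate there. Equations \eqref{eq:sin} and \eqref{eq:exp} are trigonometric forms of \cite[Theorem~2.3 and Lemma~3.4]{DL}, Lemma~\ref{lem:rough} is a variant of \cite[Theorem~3.3]{DL}, and the idea of finishing the case $c=0$ by counting is also taken from that paper. Labelling eigenvalues by the values of a real phase is familiar from the theory of Hermitian Toeplitz matrices; see, e.g., \cite{DIK}.

\section{The pencil and a tangent identity}

Let $c\in\R$. Let $H$ be the $2m\times2m$ matrix with entries $c$ on the main diagonal, $1$ on the two adjacent diagonals, and $0$ elsewhere, and let $D=\operatorname{diag}(I_m,-I_m)$. The eigenvalues of the pencil
\[
\cA_{m;c}(\lam)=H-\lam D
\]
are the $2m$ roots of $\det(\lam I-DH)$. Throughout the paper
\[
L=2m+1 .
\]

The function $2\cos\alpha$ maps the half-strip $0<\Re\alpha<\pi$, $\Im\alpha<0$ bijectively onto the upper half-plane. For $\lam=u+\ir y$ with $y>0$ we can therefore write uniquely
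\[
\lam-c=2\cos\alpha,\quad \lam+c=2\cos\beta,\qquad
\alpha=\theta-\ir s,\quad \beta=\phi-\ir t,
\]
where $\theta,\phi\in(0,\pi)$ and $s,t>0$. In particular,
\begin{equation}\label{eq:uy}
u-c=2\cos\theta\cosh s,\qquad y=2\sin\theta\sinh s=2\sin\phi\sinh t .
\end{equation}
We shall also use the elementary bounds
\begin{equation}\label{eq:elem}
\sinh|b|\le|\sin(a+\ir b)|\le\cosh b,\qquad |\tan(a+\ir b)|\ge\tanh|b|,
\end{equation}
where $a,b\in\R$. They hold because $|\sin(a+\ir b)|^2=\sin^2a+\sinh^2b$ and $|\cos(a+\ir b)|^2=\cos^2a+\sinh^2b$.

\begin{lemma}\label{lem:char}
The spectrum of $\cA_{m;c}$ is symmetric about both coordinate axes. A point $\lam$ with $\Im\lam>0$ is an eigenvalue if and only if
\begin{equation}\label{eq:sin}
\sin((m+1)\alpha)\sin((m+1)\beta)+\sin(m\alpha)\sin(m\beta)=0,
\end{equation}
or equivalently
\begin{equation}\label{eq:tan}
\tan\frac{L\alpha}{2}\,\tan\frac{L\beta}{2}=-\tan\frac{\alpha}{2}\,\tan\frac{\beta}{2}.
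\end{equation}
\end{lemma}

\begin{proof}
Define $P_0=1$, $P_1=x$ and $P_{k+1}=xP_k-P_{k-1}$. Then $P_k(x)$ is the determinant of a $k\times k$ tridiagonal matrix with diagonal entries $x$ and off-diagonal entries all $1$ or all $-1$. Splitting $\lam I-DH$ after its $m$th row and column gives
\[
\det(\lam I-DH)=P_m(\lam-c)P_m(\lam+c)+P_{m-1}(\lam-c)P_{m-1}(\lam+c).
\]
This polynomial is real, and it is even since $P_k(-x)=(-1)^kP_k(x)$. The symmetries follow, and so does \eqref{eq:sin}, because $P_k(2\cos\alpha)=\sin((k+1)\alpha)/\sin\alpha$.

Now put $A=L\alpha/2$, $a=\alpha/2$, $B=L\beta/2$, $b=\beta/2$. The left-hand side of \eqref{eq:sin} is
\begin{multline*}
\sin(A+a)\sin(B+b)+\sin(A-a)\sin(B-b)\\
=2\cos A\cos a\cos B\cos b\,(\tan A\tan B+\tan a\tan b),
\end{multline*}
and the cosines do not vanish because their arguments are non-real.
\end{proof}

\section{A rough bound for the non-real eigenvalues}

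Let $\sigma=\sigma_m$ be the unique positive solution of
\begin{equation}\label{eq:sigma}
\sinh\sigma\,\sinh(L\sigma)=1 .
\end{equation}

\begin{lemma}\label{lem:rough}
Every eigenvalue of $\cA_{m;c}$ satisfies $|\Im\lam|\le2\sinh\sigma$, and
\[
2\sinh\sigma=\frac{\log m}{m}\,(1+o(1))\qquad\text{as }m\to\infty .
\]
\end{lemma}

\begin{proof}
We may assume that $\Im\lam>0$. By \eqref{eq:sin}, the inequality $|\sin((m+1)\alpha)|\le|\sin(m\alpha)|$ holds either for $\alpha$ or with $\beta$ in its place. In the first case \eqref{eq:elem} gives $\sinh((m+1)s)\le\cosh(ms)$, that is,
\[
\sinh s\,\sinh(Ls)=\sinh^2((m+1)s)-\sinh^2(ms)\le1 .
\]
Thus $s\le\sigma$. In the second case $t\le\sigma$, and either way \eqref{eq:uy} gives the bound.

At $s=\gamma L^{-1}\log L$, with $\gamma>0$ fixed, one has $\sinh s\,\sinh(Ls)\sim\frac{\gamma}{2}L^{\gamma-1}\log L$. This tends to $0$ if $\gamma<1$ and to $\infty$ if $\gamma=1$. Hence $\sigma\sim L^{-1}\log L$.
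\end{proof}

\section{The case $c=0$}

For $0<u<2$ put
\[
\Lambda_0(u)=\sqrt{4-u^2}\,\log\tan\left(\frac\pi4+\frac12\arccos\frac u2\right).
\]
The substitution $u=2/\cosh\tau$, $\tau>0$, turns the tangent into $\er^\tau$, and gives
\begin{equation}\label{eq:Lambda}
\Lambda_0(u)=2\tau\tanh\tau,\qquad
-\frac{d\Lambda_0}{d\log u}=2+\frac{4\tau}{\sinh2\tau}\in(2,4).
\end{equation}

\begin{theorem}\label{th:zero}
The eigenvalues of $\cA_{m;0}$ are all simple and non-real. Those off the imaginary axis are $\pm u_k\pm\ir y_k$, $k=1,\dots,\lfloor m/2\rfloor$, where $0<u_k<2$, $y_k>0$ and, as $m\to\infty$,
\begin{equation}\label{eq:main}
y_k=\frac{\Lambda_0(u_k)}{2m}+O(R_k),\qquad
u_k=2\cos\frac{2\pi k}{2m+1}+O(R_k)
\end{equation}
uniformly in $k$, with
\[
R_k=\frac{\log^2m}{m^2}+\frac{\log m}{m^2u_k}.
\]
In particular, both errors are $o(m^{-1})$ whenever $mu_k/\log m\to\infty$.

For even $m$ this is the whole spectrum. For odd $m$ the remaining two eigenvalues are
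\[
\pm2\ir\sinh\sigma=\pm\ir\,\frac{\log m}{m}\,(1+o(1)).
\]
\end{theorem}

\begin{proof}
We first find the eigenvalues. Since $\beta=\alpha$, equation \eqref{eq:tan} holds if $\ir\tan(L\alpha/2)=\tan(\alpha/2)$. Applying the map $w\mapsto(1+w)/(1-w)$ to both sides, we write this condition as
\begin{equation}\label{eq:exp}
\er^{Ls+\ir L\theta}=\tan\left(\frac\pi4+\frac\alpha2\right)
=\frac{\cos\theta-\ir\sinh s}{\cosh s-\sin\theta}.
\end{equation}
The squared modulus of the right-hand side is $(\cosh s+\sin\theta)/(\cosh s-\sin\theta)$. Hence \eqref{eq:exp} is equivalent to the pair of real conditions
\begin{gather}
\sin\theta=\cosh s\,\tanh(Ls),\label{eq:mod}\\
L\theta+\psi\in2\pi\mathbb{Z},\qquad\text{where }\psi=\arg(\cos\theta+\ir\sinh s).\label{eq:arg}
\end{gather}

Let $s$ run from $0$ to $\sigma$. By \eqref{eq:sigma}, the right-hand side of \eqref{eq:mod} increases from $0$ to $1$. So \eqref{eq:mod} defines $\theta$ as a continuous function of $s$, increasing from $0$ to $\pi/2$. Then $\psi$ also increases from $0$ to $\pi/2$, and $L\theta+\psi$ increases continuously from $0$ to $(m+1)\pi$. It passes through the values
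\[
2\pi k,\qquad k=1,\dots,\lfloor m/2\rfloor,
\]
at interior points, and these give distinct eigenvalues $u_k+\ir y_k$ in the open first quadrant. If $m$ is odd, the endpoint $s=\sigma$, $\theta=\pi/2$ also satisfies \eqref{eq:arg}, and gives the eigenvalue $2\ir\sinh\sigma$, whose size is known from Lemma~\ref{lem:rough}. Reflecting in the axes, we have $2m$ distinct non-real eigenvalues for either parity of $m$. There are therefore no others, and all are simple.

It remains to read off \eqref{eq:main} for $\lam=u+\ir y=u_k+\ir y_k$. Note that $s\le\sigma=O(m^{-1}\log m)$. Substituting $\theta=(2\pi k-\psi)/L$ into \eqref{eq:uy}, we get
\begin{equation}\label{eq:re}
u=2\cos\frac{2\pi k}{L}+\frac{2\psi\sin\theta}{L}+O\!\left(\frac{\log^2m}{m^2}\right).
\end{equation}
Next put $r=2/\cosh(Ls)$. By \eqref{eq:mod},
\begin{equation}\label{eq:abs}
|\lam|=2|\cos\theta+\ir\sinh s|=2\sqrt{\cosh^2s-\sin^2\theta}=r\cosh s<2 .
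\end{equation}
Together with \eqref{eq:uy}, \eqref{eq:mod} and \eqref{eq:Lambda}, this yields the exact formulae
\[
u=r\cosh^2s\,\cos\psi,\qquad
y=\sinh(2s)\tanh(Ls)=\frac{\sinh2s}{2s}\cdot\frac{\Lambda_0(r)}{L}.
\]
Here $\Lambda_0(r)\le2L\sigma=O(\log m)$. By \eqref{eq:Lambda} and the mean value theorem, $\Lambda_0(r)-\Lambda_0(u)=\kappa\log(u/r)$ for some $\kappa\in(2,4)$. Therefore
\begin{equation}\label{eq:im}
y=\frac{\Lambda_0(u)}{2m}+\frac{\kappa\log\cos\psi}{2m}+O\!\left(\frac{\log^2m}{m^2}\right).
\end{equation}
Finally, both $\psi$ and $|\log\cos\psi|$ are at most
\begin{equation}\label{eq:psi}
\tan\psi=\frac{\sinh2s}{u}=O\!\left(\frac{\log m}{mu}\right),
\end{equation}
so \eqref{eq:re} and \eqref{eq:im} imply \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:range}
By \eqref{eq:re}, $u_k=2\cos(2\pi k/L)+O(m^{-1})$ for all $k$. The condition $mu_k/\log m\to\infty$ thus says that $(m/2-k)/\log m\to\infty$. It covers every fixed $k$, and holds uniformly on $u_k\ge\delta$ for every $\delta>0$.

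The condition is also necessary. Suppose that $u_k\le Cm^{-1}\log m$ along a sequence, as happens for $k=\lfloor m/2\rfloor$. Then $\sin\theta\to1$ and $|\lam|=O(m^{-1}\log m)$. From \eqref{eq:abs} we get $Ls\ge(1+o(1))\log m$, and then $\tan\psi\ge(1+o(1))/C$ by \eqref{eq:psi}. The middle terms of \eqref{eq:re} and \eqref{eq:im} now show that neither error in \eqref{eq:main} is $o(m^{-1})$.
\end{remark}

\section{The case $c\ne0$}

Fix $c\in(0,2)$. For $0<u<2-c$, the function
\[
X_{c,u}(v)=\tanh\frac{v}{2\sqrt{4-(u-c)^2}}\;\tanh\frac{v}{2\sqrt{4-(u+c)^2}}
\]
is an increasing bijection of $(0,\infty)$ onto $(0,1)$. The bounding curve of \cite{DL} is the graph of
\[
\Lambda_c(u)=X_{c,u}^{-1}\left(\tan\Bigl(\frac12\arccos\frac{u-c}{2}\Bigr)\tan\Bigl(\frac12\arccos\frac{u+c}{2}\Bigr)\right).
\]

\begin{theorem}\label{th:nonzero}
Let $0<c<2$. As $m\to\infty$, the eigenvalues of $\cA_{m;c}$ with $0<|\Re\lam|<2-c$ satisfy
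\[
|\Im\lam|\le\frac{\Lambda_c(|\Re\lam|)}{2m}+o(m^{-1}),
\]
and the error term is uniform over all these eigenvalues.
\end{theorem}

We deduce this from an inequality with no error term. Put
\[
T(\lam)=\left|\frac{(2-c-\lam)(2+c-\lam)}{(2-c+\lam)(2+c+\lam)}\right|^{1/2}.
\]
The identity $\tan^2(\alpha/2)=(1-\cos\alpha)/(1+\cos\alpha)$ shows that
\[
T(\lam)=\left|\tan\frac\alpha2\tan\frac\beta2\right|\quad(\Im\lam>0),\qquad
T(u)=X_{c,u}(\Lambda_c(u))\quad(0<u<2-c);
\]
note that indeed $0<T(u)<1$ for these $u$.

\begin{lemma}\label{lem:exact}
For every $m$, each eigenvalue $\lam=u+\ir y$ of $\cA_{m;c}$ with $y>0$ satisfies
\begin{equation}\label{eq:exact}
\tanh\frac{Ly}{2|4-(\lam-c)^2|^{1/2}}\;\tanh\frac{Ly}{2|4-(\lam+c)^2|^{1/2}}\le T(\lam).
\end{equation}
\end{lemma}

\begin{proof}
Taking absolute values in \eqref{eq:tan} and using \eqref{eq:elem}, we obtain
\[
\tanh(Ls/2)\tanh(Lt/2)\le T(\lam).
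\]
Moreover,
\[
y=2\sin\theta\sinh s\le2s\sin\theta\cosh s\le2s|\sin\alpha|=s\,|4-(\lam-c)^2|^{1/2},
\]
and in the same way $y\le t\,|4-(\lam+c)^2|^{1/2}$.
\end{proof}

Since $y\to0$ by Lemma~\ref{lem:rough}, this already proves the theorem for $u$ in a compact subset of $(0,2-c)$: replacing $\lam$ by $u$ in \eqref{eq:exact} gives $X_{c,u}(Ly)\le T(u)+o(1)$. The following argument includes the two ends of the interval.

\begin{proof}[Proof of Theorem~\ref{th:nonzero}]
Suppose that the theorem fails. By symmetry, there are then $\eps>0$, a sequence of $m\to\infty$, and eigenvalues $\lam=u+\ir y$ such that
\[
0<u<2-c,\qquad 2my>\Lambda_c(u)+\eps .
\]
By Lemma~\ref{lem:rough}, $y^2=o(m^{-1})$. The left-hand side of \eqref{eq:exact} stays away from zero because $Ly>\eps$, whereas $T(\lam)\to0$ as $\lam\to2-c$. Hence there is $\delta>0$ such that, for large $m$, all four numbers $2\pm c\pm u$ are at least $\delta$. It follows that
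\[
|4-(\lam\pm c)^2|=(4-(u\pm c)^2)(1+O(y^2)).
\]
For large $m$ the last factor is outweighed by $L/(2m)=1+1/(2m)$, and \eqref{eq:exact} gives
\[
X_{c,u}(\Lambda_c(u)+\eps)\le X_{c,u}(2my)\le T(\lam).
\]

Increasing $v$ by $\eps$ increases the argument of each $\tanh$ in $X_{c,u}(v)$ by at least $\eps/4$. Since $-\log\tanh x=2\sum_{j\text{ odd}}\er^{-2jx}/j$, this multiplies $-\log X_{c,u}(v)$ by at most $\er^{-\eps/2}$. Thus
\[
-\log T(\lam)\le\er^{-\eps/2}\,(-\log T(u)).
\]
On the other hand,
\[
-\log T(\lam)=\frac12\sum_{a=2\pm c}\int_{a-u}^{a+u}\frac{x\,dx}{x^2+y^2}
\ge\frac{\delta^2}{\delta^2+y^2}\,(-\log T(u)).
\]
As $-\log T(u)>0$ and $y\to0$, the last two inequalities are incompatible.
\end{proof}

The proofs of the main theorems are now complete. We end by showing that $\Lambda_c$ cannot be replaced by a smaller continuous function.

\begin{proposition}\label{prop:opt}
For all but countably many $u\in(0,2-c)$ there is a sequence of $m\to\infty$ along which $\cA_{m;c}$ has an eigenvalue
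\[
\lam=u+\ir\,\frac{\Lambda_c(u)}{2m}+o(m^{-1}).
\]
\end{proposition}

\begin{proof}
Put $\theta_0=\arccos((u-c)/2)$ and $\phi_0=\arccos((u+c)/2)$. These are analytic in $u$, and the ratio $\sin\phi_0/\sin\theta_0$ of their derivatives is not constant. So each non-trivial rational linear relation between $\theta_0$, $\phi_0$ and $\pi$ holds for at most countably many $u$. Fix $u$ for which there is no such relation. By Kronecker's theorem the points $(m\theta_0,m\phi_0)$ are dense modulo $\pi$, so $L\theta_0/2$ and $L\phi_0/2$ both tend to $0$ modulo $\pi$ along some sequence of $m\to\infty$.

Let $\lam=u+\zeta/L$ with $\Im\zeta>0$. Then $L\alpha/2=L\theta_0/2-\zeta/(4\sin\theta_0)+o(1)$, and similarly for $\beta$. Along our sequence, the difference of the two sides of \eqref{eq:tan} therefore converges, locally uniformly in $\zeta$, to
\[
\tan\frac{\zeta}{4\sin\theta_0}\,\tan\frac{\zeta}{4\sin\phi_0}+T(u).
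\]
At $\zeta=\ir v$ this equals $T(u)-X_{c,u}(v)$, so it is non-constant and vanishes at $\ir\Lambda_c(u)$. By Hurwitz's theorem, \eqref{eq:tan} has solutions $\zeta$ converging to $\ir\Lambda_c(u)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DL}
E.~B. Davies and M.~Levitin, \emph{Spectra of a class of non-self-adjoint matrices}, Linear Algebra Appl. \textbf{448} (2014), 55--84. Statement numbers refer to arXiv:1311.6741.

\bibitem{DIK}
P.~Deift, A.~Its and I.~Krasovsky, \emph{Eigenvalues of Toeplitz matrices in the bulk of the spectrum}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{7} (2012), 437--461.

\bibitem{LO}
M.~Levitin and H.~M. \"Ozt\"urk, \emph{A two-parameter eigenvalue problem for a class of block-operator matrices}, in: The Diversity and Beauty of Applied Operator Theory, Oper. Theory Adv. Appl. \textbf{268}, Birkh\"auser, Cham, 2018, 367--380.

\bibitem{Oz}
H.~M. \"Ozt\"urk, \emph{On a conjecture of Davies and Levitin}, Math. Methods Appl. Sci. \textbf{46} (2023).

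\end{thebibliography}

\end{document}
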